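\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\transp}{\mathsf T}
\newcommand{\eps}{\varepsilon}

\title[Generating pairs with small Kazhdan constants]
{An elementary construction of generating pairs of
$\mathrm{SL}_n(\mathbb Z)$ with small Kazhdan constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Although $\SL_n(\Z)$ has property $(T)$ for $n\geq3$, it has generating
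pairs with arbitrarily small Kazhdan constant. This was recently proved
by Yao, using Anosov subgroups and ping-pong on flag manifolds. We give a
short, self-contained proof that treats all $n\geq3$ together. Our pairs
are built from an elementary matrix and a companion matrix, and the
dynamics is replaced by an induction on a single matrix entry.
\end{abstract}

\maketitle

\section{Introduction}

For a group $\Gamma$ with a finite generating set $S$, not necessarily
symmetric, the Kazhdan constant is
\[
 \kappa(\Gamma,S)=\inf_{(\pi,\xi)}\ \max_{s\in S}\|\pi(s)\xi-\xi\|,
\]
where $\pi$ ranges over the unitary representations of $\Gamma$ without
nonzero invariant vectors, and $\xi$ over the unit vectors of $\pi$.
Its positivity is equivalent to property $(T)$, which holds for
$\SL_n(\Z)$ when $n\geq3$; see \cite{BHV}. We write
$\kappa_{\leq d}(\Gamma)$ for the infimum of $\kappa(\Gamma,S)$ over
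generating sets with at most $d$ elements.

Lubotzky asked whether property $(T)$ forces a positive lower bound on
$\kappa(\Gamma,S)$ independent of $S$. Gelander and \.{Z}uk
\cite{GelanderZuk} found the first counterexamples, and Osin \cite{Osin}
showed that no infinite hyperbolic group admits such a bound. Lubotzky
and Yao \cite{LubotzkyYao} did the same for infinite finitely generated
linear groups, using generating sets of growing size. For these groups,
Gelander, Lubotzky and Yao \cite{GLY} later proved that two generators
more than the minimum are enough; for $\SL_n(\Z)$ this means four. The
optimal statement for $\SL_n(\Z)$ is due to Yao
\cite[Theorem~1.1]{Yao}, and our purpose is to give a simpler proof of it.

\begin{theorem}[Yao]\label{thm:main}
If $n\geq3$, then $\kappa_{\leq2}\bigl(\SL_n(\Z)\bigr)=0$.
\end{theorem}

We keep the outline of \cite{Yao}. One fixes a generating pair $(a,b)$,
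passes to the pair $(a,a^Nb)$ with $N$ large, and finds an almost
invariant vector in $\ell^2(\Gamma/H)$, where $H$ is generated by $m$
consecutive conjugates of $a^Nb$ under powers of $a$. The difficulty is
to show that $H$ is small. In \cite{Yao}, which contains the only earlier
proof known to us, this rests on the Dey--Kapovich combination theorem
for Anosov subgroups and on a relative ping-pong argument. The
transversality hypotheses are checked by spectral computations for two
generating pairs taken from the literature, one for $n\neq4$ and one for
$n=4$.

The new point here is to take $a=I_n+E_{1,2}$. Since $a-I_n$ has rank
one, the $(2,1)$-entry of a word in $a$ and $b$ can be computed by a
scalar recursion. If the product of the $(2,1)$-entries of $b$ and
$b^{-1}$ is large, then one term dominates this recursion for all the
words that occur in $H$. It follows that no nontrivial element of $H$ is
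a power of $a$, which is all that is needed. A suitable companion matrix
$b$ has this property and generates $\SL_n(\Z)$ together with $a$. The
only fact about $\SL_n(\Z)$ that the proof takes for granted is that the
elementary matrices generate it.

Proving freeness by following a dominant matrix entry is a classical
method, going back to Sanov \cite{Sanov}; see also
\cite{GoldbergNewman}. For free groups generated by transvections in
$\SL_n(\Z)$, see \cite{Humphries,GelanderMeiri}. Our proof of generation
ends with the familiar fact that an elementary matrix and a signed cyclic
permutation matrix can be used to generate $\SL_n(\Z)$; compare
\cite{HuaReiner}.

Section~\ref{sec:estimate} proves the form of Yao's quasi-regular
estimate that we use. Section~\ref{sec:pair} introduces the pair $(a,b)$,
and Section~\ref{sec:entry} studies the $(2,1)$-entries of words in it.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}, where we
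also note that the Kazhdan constant of $\{a,a^Nb\}$ has exact order $1/N$.

\section{The quasi-regular estimate}\label{sec:estimate}

We begin with a variant of \cite[Lemma~2.1]{Yao}, proved in the same way;
see also \cite{GLY}.

\begin{lemma}\label{lem:estimate}
Suppose that $\Gamma=\langle a,x\rangle$, where $a$ has infinite order.
Let $m\geq1$ and $H=\langle a^{-j}xa^j:0\leq j<m\rangle$. If
$H\cap\langle a\rangle=\{1\}$, then
\[
 \kappa(\Gamma,\{a,x\})\leq\sqrt{2/m}.
\]
\end{lemma}

\begin{proof}
The cosets $a^jH$, $j\in\Z$, are pairwise distinct. In particular
$\Gamma/H$ is infinite, so the permutation representation $\pi$ on
$\ell^2(\Gamma/H)$ has no nonzero invariant vector. For $0\leq j<m$ we
have $xa^jH=a^j(a^{-j}xa^j)H=a^jH$. Hence the unit vector
$\xi=m^{-1/2}\sum_{j=0}^{m-1}\delta_{a^jH}$ is fixed by $\pi(x)$, while
$\pi(a)\xi-\xi=m^{-1/2}(\delta_{a^mH}-\delta_H)$ has norm $\sqrt{2/m}$.
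\end{proof}

\section{An explicit generating pair in $\SL_n(\Z)$}\label{sec:pair}

From now on $n\geq3$. Let $e_1,\ldots,e_n$ be the standard column
vectors, and write $u_{i,j}=I_n+e_ie_j^{\transp}$, $i\neq j$, for the
elementary matrices. Put $a=u_{1,2}$, and define $b$ by
\[
 be_i=e_{i-1}\quad(2\leq i\leq n),
 \qquad
 be_1=
 \begin{cases}
  36e_2+e_3, & n=3,\\
  36e_2+e_3+(-1)^{n-1}e_n, & n\geq4.
 \end{cases}
\]
For $n=3$ and $n=4$, the matrix $b$ is, respectively,
\[
 \begin{pmatrix}0&1&0\\36&0&1\\1&0&0\end{pmatrix},
 \qquad
 \begin{pmatrix}0&1&0&0\\36&0&1&0\\1&0&0&1\\-1&0&0&0\end{pmatrix}.
\]
For every $n$, the last row of $b$ is $(-1)^{n-1}e_1^{\transp}$, so
$\det b=1$. The first column of $b$ begins with $0,36,1$, and
\begin{equation}\label{eq:b}
 e_1^{\transp}b=e_2^{\transp},
 \qquad
 e_2^{\transp}b=36e_1^{\transp}+e_3^{\transp},
 \qquad
 b^{-1}e_i=e_{i+1}\quad(1\leq i<n).
\end{equation}

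\begin{lemma}\label{lem:generation}
The matrices $a$ and $b$ generate $\SL_n(\Z)$.
\end{lemma}

\begin{proof}
Let $G=\langle a,b\rangle$ and $z=b^{-2}ab^2=I_n+e_3e_2^{\transp}b^2$.
By \eqref{eq:b},
$e_2^{\transp}b^2e_1=(36e_1^{\transp}+e_3^{\transp})be_1=1$.
Thus $ze_1=e_1+e_3$ and $e_2^{\transp}z=e_2^{\transp}$, which gives
\[
 zaz^{-1}=I_n+(e_1+e_3)e_2^{\transp}=u_{3,2}\,a.
\]
So $u_{3,2}\in G$. For $2\leq i<n$, \eqref{eq:b} and the usual commutator
relation give
\[
 b^{-1}u_{i,1}b=u_{i+1,2},
 \qquad
 [u_{i+1,2},u_{2,1}]=u_{i+1,1}.
\]
The first identity with $i=2$ shows that $u_{2,1}\in G$. The two
identities together then show, by induction, that $u_{i,1}\in G$ for
all $2\leq i\leq n$.

Right multiplication by $u_{i,1}$ adds the $i$th column of a matrix to
its first column. We can therefore clear all entries of the first column
of $b$ except the last. This yields $\sigma\in G$ with
$\sigma e_1=\pm e_n$ and $\sigma e_i=e_{i-1}$ for $i\geq2$. Since
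$\sigma u_{i,j}\sigma^{-1}=u_{i-1,j-1}^{\pm1}$, with indices modulo $n$,
the group $G$ contains every elementary matrix.
\end{proof}

\section{Nonvanishing of a matrix entry}\label{sec:entry}

We next show that many words in $a$ and $b$ are not upper triangular.
The $(2,1)$-entries of $b$ and $b^{-1}$ are $36$ and $1$. To balance
them, put
\[
 g=\tfrac16\,b,
 \qquad
 c_s=e_2^{\transp}g^se_1\quad(s\in\Z).
\]
Then $c_0=0$ and $c_1=c_{-1}=6$. As $|c_s|$ grows at most exponentially
in $|s|$, we may fix an integer $K\geq1$ such that
\begin{equation}\label{eq:K}
 |c_s|\leq6K^{|s|-1}\qquad(s\in\Z).
\end{equation}

\begin{proposition}\label{prop:entry}
Let $r\geq1$ and
\[
 w=b^{\eps_r}a^{k_{r-1}}b^{\eps_{r-1}}\cdots a^{k_1}b^{\eps_1},
 \qquad \eps_i\in\{\pm1\},\quad k_i\in\Z\setminus\{0\}.
\]
Assume that $|k_i|\geq K$ whenever $\eps_i=\eps_{i+1}$. Then
$e_2^{\transp}we_1\neq0$. In particular, $w\notin\langle a\rangle$.
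\end{proposition}

\begin{proof}
Empty products are understood to be $1$. Put $y_0=1$ and, for
$1\leq i\leq r$,
\[
 v_i=g^{\eps_i}a^{k_{i-1}}g^{\eps_{i-1}}\cdots a^{k_1}g^{\eps_1}e_1,
 \qquad
 y_i=\frac{e_2^{\transp}v_i}{k_1\cdots k_{i-1}}.
\]
Since $we_1$ is a nonzero multiple of $v_r$, we must show that
$y_r\neq0$.

The formula $a^kv=v+k(e_2^{\transp}v)e_1$ gives
$v_{i+1}=g^{\eps_{i+1}}(v_i+k_1\cdots k_i\,y_i\,e_1)$. Starting from
$v_1=g^{\eps_1}e_1$, we obtain
\[
 v_i=\sum_{j=0}^{i-1}k_1\cdots k_j\,y_j\,
 g^{\eps_{j+1}+\cdots+\eps_i}e_1.
\]
Taking second coordinates yields the recursion
\begin{equation}\label{eq:recursion}
 y_i=\sum_{j=0}^{i-1}\gamma_{i,j}\,y_j,
 \qquad
 \gamma_{i,j}=\frac{c_{\eps_{j+1}+\cdots+\eps_i}}{k_{j+1}\cdots k_{i-1}}.
\end{equation}

The last coefficient is $\gamma_{i,i-1}=c_{\eps_i}=6$. We claim that
$|\gamma_{i,j}|\leq6$ for all $j<i$. Let $\ell$ be the number of indices
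$p$ with $j<p<i$ and $\eps_p=\eps_{p+1}$. By hypothesis, the denominator
of $\gamma_{i,j}$ has absolute value at least $K^\ell$. On the other
hand,
\[
 |\eps_{j+1}+\cdots+\eps_i|
 =\Bigl|\frac{\eps_{j+1}+\eps_i}{2}
   +\sum_{j<p<i}\frac{\eps_p+\eps_{p+1}}{2}\Bigr|
 \leq1+\ell,
\]
so by \eqref{eq:K} the numerator has absolute value at most $6K^\ell$.
The claim follows.

Finally, we show by induction that $|y_i|\geq3|y_{i-1}|$ for
$1\leq i\leq r$. If this holds for all smaller indices, then
\eqref{eq:recursion} gives
\[
 |y_i|\geq6|y_{i-1}|-6\sum_{j=0}^{i-2}|y_j|
 \geq6|y_{i-1}|\Bigl(1-\frac13-\frac19-\cdots\Bigr)=3|y_{i-1}|.
\]
Hence $|y_r|\geq3^r>0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m\geq1$, take an integer $N\geq K+m$, and put $x=a^Nb$. By
Lemma~\ref{lem:generation}, the pair $\{a,x\}$ generates
$\Gamma=\SL_n(\Z)$. Let $H$ be the subgroup generated by
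\[
 h_j=a^{-j}xa^j=a^{N-j}ba^j\qquad(0\leq j<m).
\]
Write a nonempty reduced word in the $h_j$ in terms of $a$ and $b$. Each
letter contributes one factor $b^{\pm1}$, and two adjacent letters produce
one of the following subwords:
\[
 \renewcommand{\arraystretch}{1.3}
 \begin{array}{c|c|c|c}
  h_ih_j & h_i^{-1}h_j^{-1} & h_ih_j^{-1} & h_i^{-1}h_j\\
  \hline
  b\,a^{i-j+N}\,b & b^{-1}a^{i-j-N}\,b^{-1} &
  b\,a^{i-j}\,b^{-1} & b^{-1}a^{i-j}\,b
 \end{array}
\]
In the first two cases, the exponent of $a$ has absolute value at least
$N-m\geq K$. In the last two it is nonzero, because the word is reduced.
So the word equals $a^pwa^q$ with $p,q\in\Z$ and $w$ as in
Proposition~\ref{prop:entry}, and it does not lie in $\langle a\rangle$.

Thus $H\cap\langle a\rangle=\{1\}$, and Lemma~\ref{lem:estimate} gives
$\kappa(\Gamma,\{a,a^Nb\})\leq\sqrt{2/m}$. Letting $m\to\infty$ completes
the proof.
\end{proof}

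\begin{remark}
The argument also determines the rate of decay: for all $n\geq3$ and
$N\geq230$,
\[
 \frac{\kappa(\Gamma,\{a,b\})}{N+1}
 \leq\kappa(\Gamma,\{a,a^Nb\})
 \leq\frac{\pi}{N-228}.
\]
The lower bound, which is positive by property $(T)$, holds because $b$
is a word of length $N+1$ in $a$ and $a^Nb$.

For the upper bound, note that $b^{-1}e_n$ equals $e_1-36e_3$ if $n=3$
and $\pm(e_1-36e_3-e_4)$ if $n\geq4$. So every column of $b^{\pm1}$ has
$\ell^1$-norm at most $38$, and $g^{\pm1}$ has $\ell^1$-operator norm at
most $228$. For $s\geq1$ we have
$c_s=(6e_1^{\transp}+\frac16e_3^{\transp})g^{s-1}e_1$ and
$c_{-s}=6e_2^{\transp}g^{1-s}e_2$. Hence \eqref{eq:K} holds with $K=228$,
and we may take $m=N-228\geq2$. In the proof of Lemma~\ref{lem:estimate},
replace $\xi$ by $\eta=\sum_{j=1}^{m-1}\sin(\pi j/m)\,\delta_{a^jH}$.
This vector is fixed by $x$, and $a$ moves it by
$2\sin\bigl(\frac{\pi}{2m}\bigr)\|\eta\|\leq\frac{\pi}{m}\|\eta\|$.
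\end{remark}

\end{document}
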